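\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\dia}{\Diamond}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\cls}{\mathbf{F}_{\varphi_\omega(0)}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\ins}[1]{\mathtt{#1}}

\begin{document}
\pagestyle{plain}

\title{The Complexity of Expanding Products\\ over Finite Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Modal logics of a transitive structure that grows along a finite linear
flow of time are known to be decidable, but not in primitive recursive
time. We determine their complexity: satisfiability is complete for the
fast-growing class $\cls$, where $\varphi$ is the Veblen function. This
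holds for the frames of K4, S4, GL and Grz, over strict and over
reflexive time. The best previous lower bound was at level
$\omega^\omega$. We obtain the same result for dynamic topological logic
with finitely many iterations on Aleksandrov spaces. It follows that
Peano arithmetic cannot prove termination of any decision procedure for
these logics.
\end{abstract}

\section{Introduction}

Expanding products~\cite{KZ03} are modal logics of a structure that
evolves in time and may gain points, but never loses any. If time and
the structure are both transitive and the set of points is constant,
satisfiability is undecidable~\cite{GKWZ05}. Gabelaia, Kurucz, Wolter
and Zakharyaschev~\cite{GKWZ06} discovered that, over finite time,
allowing growth restores decidability. Their algorithm terminates by
Kruskal's theorem. Their lower bound is a reduction from lossy channel
systems, and so by~\cite{CS08} it reaches level $\omega^\omega$ of the
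fast-growing hierarchy. To our knowledge the exact complexity has been
unknown since. In this paper we determine it for linear time. The answer
is level $\varphi_\omega(0)$, which lies far above $\varepsilon_0$.

Our method resembles one that Lasota and Walukiewicz~\cite{LW08}, building
on~\cite{OW04}, applied to alternating automata with one clock. They
collect all threads of a run in one configuration, and observe that a
smaller configuration can imitate a larger one. A well-quasi-order then
bounds the search. Conversely, the threads can store the memory of a
machine, with spurious insertions as the only possible errors. To
neutralize these, their proof for infinite words restarts the machine
until some repetition is free of insertions. In our setting the threads
are the points of the structure, and a configuration is a tree instead of
a word.

The difficulty is to exploit trees in the lower bound. One would like to
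store an ordinal as a tree and decrease it step by step. But copying a
deep tree by a traversal needs two synchronized stacks, and a single
insertion destroys the synchronization. Our program therefore never
traverses the stored tree. It enumerates pairs of ordinals
$\beta<\alpha$, and for each pair it must either certify that $\alpha$ is
absent from the old store or write $\beta$ into the new one. A faulty
enumeration can only write too much. A countdown guarantees that one
repetition of the enumeration is faultless. Hence the ordinal notation
does not have to tolerate errors at all.

\paragraph{Related work}
The closest work is~\cite{GKWZ06}, from which we take the problem and the
idea of cutting a model between two comparable slices. Quasimodels built
on simulations appear in~\cite{FD09}. Over infinite discrete time, the
related dynamic topological logic is undecidable~\cite{KKWZ06}. Expanding
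products with the difference operator are studied in~\cite{HK15}, and
axiomatizations of expanding G\"odel--L\"ob logics in~\cite{CFJS26}.
Kruskal's theorem has recently been applied to the intuitionistic logics
IK4 and IS4~\cite{Pia26,GKMS26}.

Fast-growing complexity classes are surveyed in~\cite{Sch16}. Problems
complete at level $\varepsilon_0$ are given in~\cite{HSS14,DT16}. We know
of no earlier natural problem that was shown complete for a higher level.

Detecting errors through a conserved budget goes back to~\cite{May03}.
The countdown is adapted from undecidability proofs for machines with
insertion errors~\cite{OW06,DL09}. Our bound on bad sequences follows
the method of residuals~\cite{dJP77,RW93,SS11}. The strength of tree
embeddings that need not preserve infima is studied in~\cite{FW23}. We
make no priority claim for the order types involved, but we prove the
quantitative statements that we need.

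\paragraph{Organization of the paper}
Section~\ref{s:def} introduces the logics and the complexity class.
Sections~\ref{s:upper} and~\ref{s:lower} contain the two bounds.
Section~\ref{s:refl} extends them to reflexive time, and
Section~\ref{s:dtl} to dynamic topological logic.

\section{Expanding Products}\label{s:def}

Formulas are given by
\[
\chi ::= p \mid \neg\chi \mid \chi\land\chi \mid \dia\chi \mid
\X\chi \mid \F\chi .
\]
We put $\dia^+\chi=\chi\lor\dia\chi$ and $\F^+\chi=\chi\lor\F\chi$. The
duals of $\dia^+$ and $\F^+$ are written $\Box^+$ and $\G^+$.

\begin{definition}[Expanding model]
A \emph{model of length $m$} consists of a transitive frame $(W,R)$,
nonempty sets $W_0\subseteq\dots\subseteq W_m=W$, and a valuation of
variables at pairs $(t,x)$ with $x\in W_t$. At $(t,x)$:
\begin{itemize}
\item $\dia\psi$ holds if $\psi$ holds at some $(t,y)$ with $y\in W_t$
  and $xRy$;
\item $\X\psi$ holds if $t<m$ and $\psi$ holds at $(t+1,x)$;
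\item $\F\psi$ holds if $\psi$ holds at some $(t',x)$ with $t<t'\le m$.
\end{itemize}
The subframe on $W_t$ is called \emph{slice $t$}.
\end{definition}

\begin{example}
The formula $\dia\F p\to\F\dia p$ is valid. Its converse is not, because
a future witness need not exist yet. The formula $\F p\land\neg\F\F p$
says that $p$ holds at the next instant and never afterwards. So a point
can pass one message to the next instant without using $\X$.
\end{example}

\paragraph{Proviso:} $\Cc$ is one of four classes of frames: all
transitive frames (K4), preorders (S4), finite strict partial orders
(GL), or finite partial orders (Grz).

\medskip
A \emph{$\Cc$-model} is a model with $(W,R)\in\Cc$. The problem
$\Sat(\Cc)$ asks whether a given formula holds at some pair $(0,x)$ of
some $\Cc$-model.

Fix a formula $\chi$. A \emph{type} is a set of its subformulas that
respects $\neg$ and $\land$. We write $s\leadsto s'$ if, for all
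subformulas of the form $\X\psi$ and $\F\psi$,
\[
\X\psi\in s \iff \psi\in s', \qquad
\F\psi\in s \iff \psi\in s' \text{ or } \F\psi\in s'.
\]
A \emph{simulation} from one frame to another is a relation $Z$ such that
every point of the first frame has a partner, and whenever $xZy$ and
$xRx'$, there is $y'$ with $yRy'$ and $x'Zy'$. Simulations compose.

\begin{definition}[Quasimodel]
A \emph{quasimodel of length $m$} consists of finite frames
$Q_0,\dots,Q_m\in\Cc$, a type $\tp(x)$ for each of their points, and
simulations $Z_t$ from $Q_t$ to $Q_{t+1}$, such that:
\begin{description}
\item[(Q1)] for each subformula $\dia\psi$, we have $\dia\psi\in\tp(x)$
  iff $\psi\in\tp(y)$ for some $y$ with $xRy$;
\item[(Q2)] $xZ_ty$ implies $\tp(x)\leadsto\tp(y)$;
\item[(Q3)] some type in $Q_0$ contains $\chi$, and no type in $Q_m$
  contains a formula $\X\psi$ or $\F\psi$.
\end{description}
\end{definition}

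\begin{proposition}\label{p:quasi}
For every $m$ the following are equivalent: $\chi$ has a $\Cc$-model of
length $m$; it has a quasimodel of length $m$; it has a finite
$\Cc$-model of length $m$.
\end{proposition}
\begin{proof}
The slices of a finite model, with the inclusions as simulations, form a
quasimodel. An infinite model can occur only for K4 and S4. Given one,
let $Q_t$ consist of the sequences $(\tp(t,x),\dots,\tp(m,x))$ for
$x\in W_t$, where $\tp(t,x)$ is the set of subformulas true at $(t,x)$.
The type of a sequence is its first entry. Put $\sigma R\sigma'$ if in
every coordinate, and for every subformula $\dia\psi$, the presence of
$\psi$ or $\dia\psi$ in $\sigma'$ implies that of $\dia\psi$ in $\sigma$.
This relation is transitive, and it is reflexive if the model is. It
relates the sequences of $x$ and $y$ whenever $xRy$, so (Q1) holds. Let
$Z_t$ delete the first entry. This gives a quasimodel.

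Now take a quasimodel. A \emph{thread} with start $s$ is a sequence
$\bar x=(x_s,\dots,x_m)$ with $x_t\in Q_t$ and $x_tZ_tx_{t+1}$. Let $W_t$
be the set of threads with start at most $t$. Put $\bar xR\bar y$ if
$\bar x$ starts no later than $\bar y$ and $x_tRy_t$ wherever $y_t$ is
defined. This relation is transitive, and it inherits reflexivity,
irreflexivity and antisymmetry from the $Q_t$. Make $p$ true at
$(t,\bar x)$ iff $p\in\tp(x_t)$. By induction, a subformula holds at
$(t,\bar x)$ iff it belongs to $\tp(x_t)$. The temporal cases follow from
(Q2) and (Q3). The case of $\dia$ follows from (Q1), since the
simulations extend any successor of $x_t$ to a thread $\bar y$ with start
$t$ and $\bar xR\bar y$. Every point of $Q_0$ begins a thread, so $\chi$
is satisfied. \qed
\end{proof}

We turn to the complexity class; see~\cite{Sch77} for the facts about
ordinals. Let $\varphi_0(\alpha)=\omega^\alpha$, and let $\varphi_{j+1}$
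enumerate the fixed points of $\varphi_j$. Thus
$\varphi_1(0)=\varepsilon_0$ and $\varphi_\omega(0)=\sup_j\varphi_j(0)$.
Each $\varphi_j$ is strictly increasing and continuous. Its values are
powers of $\omega$, and they are fixed points of $\varphi_i$ for all
$i<j$. Every $\alpha<\varphi_k(0)$ has a unique normal form
\[
\alpha=\varphi_{j_1}(\alpha_1)+\dots+\varphi_{j_r}(\alpha_r)
\qquad (r\ge0),
\]
with nonincreasing summands, $j_i<k$ and
$\alpha_i<\varphi_{j_i}(\alpha_i)$. Normal forms can be compared in
polynomial time. The \emph{norm} of $\alpha$ is
$\norm\alpha=\sum_i(1+\norm{\alpha_i})$. It is additive for the natural
sum $\oplus$, and $\norm{\varphi_j(\alpha)}\le\norm\alpha+1$. Let
$\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$.

\begin{definition}[The class $\cls$]
For $k\ge1$, a sequence $\alpha_0>\dots>\alpha_L$ is
\emph{$k$-controlled} if $\alpha_0<\varphi_k(0)$ and
$\norm{\alpha_i}\le\exp_i(k)$ for all $i$. Let $\ell(k)$ be the largest
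such $L$, and put $V(k)=\exp_{\ell(k)}(k)$. The class $\cls$ consists of
the problems decidable in time $V(e(n))$ for some elementary function
$e$. Completeness refers to elementary many-one reductions.
\end{definition}

The number $\ell(k)$ exists by K\"onig's lemma. It is nondecreasing in
$k$, and $\ell(k)\ge k$. This is the presentation of fast-growing
functions through norms~\cite{BCW94}, taken at $\varphi_\omega(0)$. One
may let both $e$ and the reductions range over the lower levels of the
hierarchy, as in~\cite{Sch16}; our proofs are unaffected.

\section{Upper Bound}\label{s:upper}

\begin{theorem}\label{t:upper}
$\Sat(\Cc)$ belongs to $\cls$.
\end{theorem}

We show that a shortest model yields a bad sequence of trees, and that a
bad sequence yields a controlled sequence of ordinals. Let $\chi$ have
$n$ subformulas and put $c=(n+1)^{n+1}$.

\begin{lemma}\label{l:small}
If $\chi$ has a $\Cc$-model of length $m$, then it has one of the same
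length with $|W_t|\le c^{t+1}$ for all $t$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:quasi} we may start with a finite model. Fix a
slice. For each subformula $\dia\psi$ true at $x$, choose a successor
$w(x,\psi)$ that satisfies $\psi$ and is maximal, in the sense that each
of its successors satisfying $\psi$ is also its predecessor. Let the
choice depend only on $\psi$ and the set of successors of $x$.

Consider a path $y_0,\dots,y_r$ with $y_i=w(y_{i-1},\psi_i)$. If
$\psi_i=\psi_j$ and $i<j<r$, then $y_iRy_jRy_i$. These two points have
the same successors, so the path can be shortened. Hence paths with
$r\le n+1$ suffice, and closing a single point under $w$ gives at most
$c$ points.

In slice $0$, keep the closure of a point satisfying $\chi$. In slice
$t+1$, keep the closure of the points kept in slice $t$. By induction on
subformulas, their truth at the retained pairs is unchanged. \qed
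\end{proof}

Trees are finite, rooted and unordered, and $|T|$ is the number of nodes
of $T$. We write $a(T_1,\dots,T_r)$ for the tree with root label $a$ and
immediate subtrees $T_i$. Put $T\preceq S$ if some map from $T$ to $S$
preserves labels and the proper descendant relation. The map need not be
injective or preserve the root. A sequence $T_0,T_1,\dots$ is \emph{bad}
if there are no $i<j$ with $T_i\preceq T_j$.

Let $Q$ be a finite slice. A \emph{cluster} is a class of the equivalence
``$x=y$ or $xRyRx$''. Its label is the set of types of its points,
together with a bit telling whether these points are reflexive. The nodes
of the tree $T(Q)$ are the strictly ascending sequences of clusters,
ordered by prefix. A sequence has the label of its last cluster, and the
empty sequence has a special label. Thus $|T(Q)|\le2^{|Q|}$, and the
alphabet $\Sigma$ of labels has at most $2^{2^n+1}+1$ elements.

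\begin{lemma}\label{l:bad}
If $Q_0,\dots,Q_m$ are the slices of a finite $\Cc$-model of $\chi$ of
minimal length, then the sequence $T(Q_0),\dots,T(Q_m)$ is bad.
\end{lemma}
\begin{proof}
Suppose $h$ witnesses $T(Q_i)\preceq T(Q_j)$ with $i<j$. For $x\in Q_i$
and $y\in Q_j$, put $xZy$ if they have the same type and there is a node
$\sigma$ ending in the cluster of $x$ such that $h(\sigma)$ ends in the
cluster of $y$. Since $h$ preserves labels, every $x$ has a partner.

Let $xZy$ through $\sigma$, and let $xRx'$. If $x'$ is in the cluster of
$x$, this cluster is reflexive. Then so is the cluster of $y$, and it
contains a partner of $x'$. Otherwise, append the cluster of $x'$ to
$\sigma$. The image of this node is a proper descendant of $h(\sigma)$,
so its last cluster contains a partner of $x'$ that is a successor of
$y$. Hence $Z$ is a simulation.

Delete $Q_i,\dots,Q_{j-1}$ and, if $i>0$, connect $Q_{i-1}$ to $Q_j$ by
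$Z$. As $Z$ preserves types, the result is a shorter quasimodel. This
contradicts Proposition~\ref{p:quasi}. \qed
\end{proof}

\begin{lemma}\label{l:reify}
For every bad sequence $T_0,\dots,T_m$ of trees over $\Sigma$ there are
ordinals $\varphi_{|\Sigma|+2}(0)>\alpha_0>\dots>\alpha_{m+1}$ with
$\norm{\alpha_i}\le4\prod_{t<i}|T_t|$.
\end{lemma}
\begin{proof}
An \emph{expression} $E$ is a finite, possibly empty, formal sum of
atoms. An \emph{atom} has the form $a(E)$ or $A^*(E)$, with $a\in\Sigma$
and $A\subseteq\Sigma$. Expressions denote sets of trees, and a sum
denotes a union. The set $\sem{a(E)}$ consists of the trees
$a(S_1,\dots,S_l)$ with $l\ge0$ and all $S_j\in\sem E$. The set
$\sem{A^*(E)}$ is the least one that includes $\sem E$ and is closed
under forming $a(S_1,\dots,S_l)$ for $a\in A$ and $l\ge0$.

Let $|E|$ count the occurrences of the two constructors in $E$. Define
\[
o(a(E))=\omega^{o(E)},\qquad o(A^*(E))=\varphi_{|A|+1}(o(E)+1),
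\]
and extend $o$ to sums by $\oplus$. Then $\norm{o(E)}\le2|E|$.

For $T\in\sem E$ we construct an expression $E/T$ such that:
\begin{enumerate}
\item[(i)] if $S\in\sem E$ and $T\not\preceq S$, then $S\in\sem{E/T}$;
\item[(ii)] $o(E/T)<o(E)$;
\item[(iii)] $|E/T|+1\le(|E|+1)|T|$.
\end{enumerate}
The induction is on $|T|$ and then on the structure of $E$. In a sum, we
replace one atom $Y$ with $T\in\sem Y$ by $Y/T$, which preserves all
three properties. For an atom $Y$ there are three cases. We use the
following fact: if $a(T_1,\dots,T_r)\not\preceq a(S_1,\dots,S_l)$, then
for some $i$ we have $T_i\not\preceq S_j$ for all $j$.

\paragraph{I. Case $Y=a(E)$ and $T=a(T_1,\dots,T_r)$.}
Put $Y/T=\sum_i a(E/T_i)$. The fact gives (i). A finite natural sum of
smaller powers of $\omega$ stays below $\omega^{o(E)}$, which gives (ii).
Finally $|Y/T|\le(|E|+1)(|T|-1)$.

\paragraph{II. Case $Y=A^*(E)$ and $T\in\sem E$.}
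Put $Y/T=A^*(E/T)$. If $T\not\preceq S$, the same holds for all subtrees
of $S$, which gives (i). Property (ii) follows from strict monotonicity
of $\varphi_{|A|+1}$. Finally $|Y/T|\le(|E|+1)|T|=|Y||T|$.

\paragraph{III. Case $Y=A^*(E)$ and $T\notin\sem E$.}
Then $T=a(T_1,\dots,T_r)$ with $a\in A$ and all $T_i\in\sem Y$. Put
\[
Y/T=(A\setminus\{a\})^*\Big(E+\sum_i a(Y/T_i)\Big).
\]
We prove (i) by induction on $S$. It is clear if $S\in\sem E$. Otherwise
$S=b(S_1,\dots,S_l)$ with $b\in A$ and all $S_j\in\sem Y$. If $b\ne a$,
apply the induction hypothesis to the $S_j$. If $b=a$, the fact puts $S$
in some $\sem{a(Y/T_i)}$. For (ii), note that $o(Y)$ is a fixed point of
$\varphi_0$ and of $\varphi_{|A|}$, and that it exceeds $o(E)$ and all
$o(Y/T_i)$. The ordinal $o(Y/T)$ is built from these ordinals and $1$ by
$\oplus$, $\varphi_0$ and $\varphi_{|A|}$, so it is below $o(Y)$. Finally
$|Y/T|\le|Y|+(|Y|+1)(|T|-1)$.

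\medskip
Let $E_0$ be $\Sigma^*$ applied to the empty sum; it denotes all trees.
Put $E_{i+1}=E_i/T_i$. By (i) and badness, $T_j\in\sem{E_i}$ for all
$j\ge i$, so this is well defined. Take $\alpha_i=o(E_i)$. Then
$\alpha_0=\varphi_{|\Sigma|+1}(1)$, and (ii) and (iii) give the claim.
\qed
\end{proof}

We can now prove Theorem~\ref{t:upper}. For $m=0,1,\dots$ the algorithm
examines all $\Cc$-models of length $m$ with at most $c^{m+1}$ points,
and accepts if one of them satisfies $\chi$. Otherwise it looks for a bad
sequence $T_0,\dots,T_m$ over $\Sigma$ with $|T_t|\le2^{c^{t+1}}$, and
rejects if there is none. It is correct by Lemmas~\ref{l:small}
and~\ref{l:bad}. For some constant $d$, the iterations up to $m$ take
time at most $\exp_d(m+|\chi|)$.

Put $k=\max(|\Sigma|+2,\,4c,\,|\chi|+d)$, which is elementary in
$|\chi|$. For a bad sequence as above, Lemma~\ref{l:reify} gives
$\norm{\alpha_0}\le k$ and, for $i\ge1$,
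\[
\norm{\alpha_i}\le2^{2c^i+2}\le2^{k^i}\le\exp_i(k).
\]
So $m+1\le\ell(k)$, and the algorithm stops by iteration $\ell(k)$. Its
running time is at most $\exp_d(\ell(k)+|\chi|)\le V(k)$, because
$\exp_{\ell(k)-d}(k)\ge k+\ell(k)-d$.

\section{Lower Bound}\label{s:lower}

\begin{theorem}\label{t:lower}
$\Sat(\Cc)$ is $\cls$-hard, even for formulas without $\X$. Hence it is
$\cls$-complete.
\end{theorem}

\begin{corollary}
No algorithm for $\Sat(\Cc)$ runs in time bounded by a function provably
total in Peano arithmetic.
\end{corollary}
\begin{proof}
Every provably total function is eventually dominated by a Hardy function
$H_\alpha$ with $\alpha<\varepsilon_0$~\cite{BW87}. Here $H_0(n)=n$,
$H_{\beta+1}(n)=H_\beta(n+1)$ and $H_\lambda(n)=H_{\lambda[n]}(n)$, with
the standard fundamental sequences. The evaluation of $H_\alpha(n)$
passes through a descending sequence of ordinals, and step $i$ multiplies
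the norm by at most $n+i+2$. For $n\ge\max(\norm\alpha,6)$ this sequence
is $n$-controlled, so $H_\alpha(n)\le n+\ell(n)\le V(n)$. Thus $\cls$
contains every problem decidable in provably total time.

Suppose that a monotone provably total function $f$ bounds the time for
$\Sat(\Cc)$. By Theorem~\ref{t:lower}, every such problem is then
decidable in time $O(g)$, where $g(n)=f(\exp_n(n))+\exp_n(n)$. But $g$ is
provably total, which contradicts the time hierarchy theorem. \qed
\end{proof}

The proof of Theorem~\ref{t:lower} goes through programs that operate on
a coloured tree. We first translate such programs into formulas. Then we
equip them with counters and with routines for handling trees. Finally we
code ordinals by trees and assemble the reduction.

Fix a finite set of \emph{colours}, one of which is $\ins{root}$. A
\emph{store} is a tree whose nodes carry sets of colours. The initial
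store is a single node with the colour $\ins{root}$. \emph{Guards} are
built from colours and $\bot$ by $\land$, $\lor$ and $\dia^+$. The guard
$\dia^+\gamma$ holds at a node if $\gamma$ holds there or at a
descendant. There are three kinds of instructions, each evaluating its
guard before it changes anything:
\begin{itemize}
\item $\ins{add}(\gamma,C)$ gives a new child, with the set of colours
  $C$, to every node satisfying $\gamma$;
\item $\ins{keep}(c,\gamma)$ removes the colour $c$ from all nodes not
  satisfying $\gamma$;
\item $\ins{deny}(\gamma)$ changes nothing, and blocks if some node
  satisfies $\gamma$.
\end{itemize}
The colour $\ins{root}$ is never added or removed. We write
$\ins{clear}(c)$ for $\ins{keep}(c,\bot)$.

\begin{definition}[Tree program]
A \emph{tree program} is a finite directed graph with an initial vertex
$q_0$ and a final vertex. Every nonfinal vertex carries an instruction. A
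\emph{terminating run} is a path from $q_0$ to the final vertex whose
instructions, executed from the initial store, do not block.
\end{definition}

\begin{lemma}\label{l:formula}
From a tree program $P$ one can compute, in polynomial time, a formula
$\chi_P$ without $\X$ that has a $\Cc$-model iff $P$ has a terminating
run.
\end{lemma}
\begin{proof}
The variables are the colours and one variable $p_q$ for each vertex $q$.
Put $\mathit{at}_q=\dia^+p_q$. Let $K_{q,c}$ be $\gamma$ if $q$ carries
$\ins{keep}(c,\gamma)$, and $\top$ otherwise. Let $I_q$ be
$\gamma\to\dia^+\bigwedge C$ if $q$ carries $\ins{add}(\gamma,C)$, let it
be $\neg\gamma$ if $q$ carries $\ins{deny}(\gamma)$, and $\top$
otherwise. Define
\begin{align*}
\mathit{step}_q={}&\bigvee_{q\to q'}\dia^+(\F p_{q'}\land\neg\F\F p_{q'})
 \ \land\ \Box^+I_q\ \land\
 \Box^+\bigwedge_c(c\land K_{q,c}\to\F c),\\
\chi_P={}&\ins{root}\land\mathit{at}_{q_0}\ \land\
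 \G^+\Box^+\bigwedge_c(\F c\to c)\ \land\
 \G^+\!\!\bigwedge_{q\text{ nonfinal}}\!\!
 (\mathit{at}_q\to\mathit{step}_q).
\end{align*}
(Treating $\dia^+$ as an abbreviation duplicates subformulas. We count
the size of a formula by its distinct subformulas; writing it out costs
one exponential, which is immaterial here.)

Suppose $\chi_P$ holds at $(0,r)$. If $\mathit{at}_{q_t}$ holds at
$(t,r)$ and $q_t$ is nonfinal, the first conjunct of
$\mathit{step}_{q_t}$ gives a successor $q_{t+1}$ with
$\mathit{at}_{q_{t+1}}$ true at $(t+1,r)$. Time is finite, so this path
reaches the final vertex. Let $S_t$ be the store before the instruction
of $q_t$. We maintain a map $h:S_t\to W_t$ such that the root goes to
$r$, descendants go to $R$-successors or to the same point, and every
colour of $x$ is true at $(t,h(x))$. Such a map preserves guards.

Consequently $I_{q_t}$ ensures that a $\ins{deny}$ does not block. For an
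$\ins{add}$, it provides images for the new children. In all cases, each
colour $c$ of a node $x$ of $S_{t+1}$ is true at $(t,h(x))$, together
with $K_{q_t,c}$. So $c$ holds at $h(x)$ at some later instant, and by
$\F c\to c$ it holds at instant $t+1$. This restores the invariant, and
the path is a terminating run.

Conversely, take a terminating run $q_0,\dots,q_m$ with stores
$S_0,\dots,S_m$. Let slice $t$ be $S_{t+1}$ if $q_t$ carries an
$\ins{add}$, and $S_t$ otherwise. In all slices, give the root further
children $z_0,\dots,z_m$, which are uncoloured leaves. They satisfy no
guard and affect no guard elsewhere. Make $p_{q_t}$ true at $(t,z_t)$,
and make these variables false everywhere else. Let $R$ be the strict or
the reflexive descendant relation, as $\Cc$ requires.

Nodes are never deleted and never regain a colour, so this is a
$\Cc$-model in which $\F c\to c$ holds. The only clause that needs
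comment is $I_{q_t}$ for an $\ins{add}$. Let $x$ satisfy $\gamma$ in
$S_{t+1}$. If the subtree of $x$ contained no new node, then $x$ would
have satisfied $\gamma$ in $S_t$ and received a child. So this subtree
contains a new node, which has all colours in $C$. \qed
\end{proof}

\paragraph{Counters}
A counter $x$ owns two colours $a$ and $b$. Its \emph{value} is the
largest $n$ such that $(ab)^n$ is a scattered subword of some branch,
read from the root. Define
\begin{align*}
\ins{inc}(x)&:\ \ins{add}(\ins{root}\lor b,\{a\});\ \ins{add}(a,\{b\}),\\
\ins{dec}(x)&:\ \ins{keep}(b,\dia^+(a\land\dia^+b)),\\
\ins{zero}(x)&:\ \ins{deny}(a\land\dia^+b).
\end{align*}
The first routine extends each branch by at most $ab$, and it extends
some optimal occurrence by $ab$. So it adds exactly one to the value. The
second keeps precisely those $b$ that are followed by another $ab$, so it
turns $n$ into $\max(n-1,0)$. The third blocks iff the value is positive.
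Instructions on other colours do not change the value, and counter
instructions do not affect guards on other colours.

There is no test for positivity. We call a decrement of a zero counter a
\emph{fault}. The loop ``for $x$ do $B$'' repeatedly chooses between
$\ins{dec}(x);B$ and leaving through $\ins{zero}(x)$. If $B$ does not
touch $x$ and $x$ has value $n$, then $B$ is executed at least $n$ times,
and exactly $n$ times if there are no faults. With auxiliary counters we
can therefore copy a counter so that both the copy and the original end
with at least its old value. We also have the routine $\ins{Exp}(x)$:
\begin{quote}
$\ins{inc}(u)$;\ \ for $x$ do
$\big($for $u$ do $(\ins{inc}(v);\ins{inc}(v))$;\ for $v$ do
$\ins{inc}(u)\big)$;\\ for $u$ do $\ins{inc}(x)$.
\end{quote}
It turns the value $n$ into at least $2^n$. Both routines can always be
completed without faults.

\paragraph{Reliable rounds}
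A \emph{controller} is a Minsky machine, with the usual exact increments
and conditional decrements, that may also branch nondeterministically and
execute store instructions on colours not owned by counters. Its
computations start with zero counters. We assume that the sum of its
counters is unbounded along every infinite computation; a step counter
ensures this.

For a controller $M$ with counters $x_1,\dots,x_r$ we define a program
$\ins{Rounds}(M)$, which has one more counter $y$. It repeatedly chooses
between leaving through $\ins{zero}(y)$ and performing a \emph{round}. A
round simulates $M$ from its initial state, as follows.
\begin{itemize}
\item An increment of $x_i$ becomes a choice between
  $\ins{dec}(y);\ins{inc}(x_i)$ and $\ins{zero}(y)$. The second option
  aborts the simulation.
\item A conditional decrement of $x_i$ becomes a choice between
  $\ins{zero}(x_i)$ and $\ins{dec}(x_i);\ins{inc}(y)$, each leading to
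  the corresponding state.
\item Nondeterministic branchings and store instructions are retained. A
  halting state of $M$ becomes a dead end.
\end{itemize}
After aborting, the round executes ``for $x_i$ do $\ins{inc}(y)$'' for
each $i$, and ends with $\ins{dec}(y)$. The counters $x_i$ are not used
elsewhere, so they are zero at the start of every round.

\begin{lemma}\label{l:rounds}
Let $\ins{Rounds}(M)$ be entered with $y=N\ge1$.
\begin{enumerate}
\item[(a)] Every execution that leaves it contains a round which performs
  at least the first $N$ steps of a computation of $M$.
\item[(b)] Suppose that from every store the choices of $M$ can be
  resolved so that its computation is infinite. Then $\ins{Rounds}(M)$
  can be left without faults, with each round performing a prefix of such
  a computation.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the sum $y+\sum_ix_i$. Apart from the last decrement of a round,
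each decrement is paired with an increment. A pair preserves the sum,
unless it contains a fault, in which case it adds one. So a round that
starts with $y=s\ge1$ ends with $y\ge s-1$, with equality iff it has no
fault.

For (a), take the last round that starts with $y\ge N$. It ends with
$y<N$. Hence it starts with $y=N$ and has no fault, so it resolves all
conditional decrements correctly. It aborts only when $\sum_ix_i=N$,
which takes at least $N$ steps of $M$.

For (b), follow an infinite computation until an increment finds $y=0$.
This must happen, since the sum of the counters of $M$ is unbounded. Each
such round lowers $y$ by one. \qed
\end{proof}

\paragraph{Testing and writing}
A \emph{weak homomorphism} is a map between labelled trees that preserves
labels and the relation ``descendant or equal''. Fix an alphabet $\Gamma$
and a bound $D\ge1$ on the number of children. For $b\in\{0,1\}$,
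\emph{bank $b$} has a colour $g^b$ for each $g\in\Gamma$; let $B_b$ be
the disjunction of these colours. A tree over $\Gamma$ \emph{occurs in
bank $b$} if it has a weak homomorphism into the store that sends nodes
labelled $g$ to nodes coloured $g^b$. We also use the \emph{scratch}
colours $\ins0,\ins1,\#,e_0,e_1,m_1,\dots,m_D,\ins{new}$.

\begin{lemma}\label{l:macros}
For a tree $T$ over $\Gamma$ of degree at most $D$, one can compute in
polynomial time two sequences of instructions, $\ins{Absent}(T,b)$ and
$\ins{Write}(T,b)$. Their instructions come from a finite set depending
only on $\Gamma$ and $D$, and remove only scratch colours. From any
store:
\begin{enumerate}
\item[(a)] $\ins{Absent}(T,b)$ adds no nodes with bank colours, and it
  blocks iff $T$ occurs in bank $b$.
\item[(b)] $\ins{Write}(T,b)$ never blocks, and afterwards $T$ occurs in
  bank $b$. The bank nodes added by any prefix of it belong to bank $b$,
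  lie in a single new subtree below the root, and have a weak
  homomorphism into $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both sequences begin by clearing the scratch colours. Give the nodes $v$
of $T$ distinct names $u(v)\in(\ins0\#+\ins1\#)^+$, all of the same
length. We use two subroutines for a name $u=u_1\dots u_r$. Indices of
$e$ are taken modulo $2$.

The subroutine $\ins{hang}(\gamma,u)$ attaches a path spelling $u$ to
every node satisfying $\gamma$. It executes
$\ins{add}(\gamma,\{u_1,e_1\})$, then
\[
\ins{add}(e_{i-1},\{u_i,e_i\});\ \ins{clear}(e_{i-1})
\qquad\text{for } i=2,\dots,r,
\]
and finally $\ins{clear}(e_r)$.

The subroutine $\ins{find}(u,m)$ executes $\ins{clear}(m)$ and
$\ins{add}(u_r,\{e_r\})$, then
\[
\ins{add}(u_i\land\dia^+e_{i+1},\{e_i\});\ \ins{clear}(e_{i+1})
\qquad\text{for } i=r-1,\dots,1,
\]
and finally $\ins{add}(e_1,\{m\});\ins{clear}(e_1)$. Adjacent letters of
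$u$ differ. So after step $i$, a node has a child coloured $e_i$ iff a
scattered occurrence of $u_i\dots u_r$ starts there.

We attach paths only to bank nodes, and never put a bank node below a
path. Hence a branch meets at most one attached path, and all these paths
have the length of $u$. It follows that after $\ins{find}(u,m)$ a bank
node satisfies $\dia^+m$ iff a path spelling $u$ is attached to it or to
one of its descendants.

$\ins{Absent}(T,b)$ treats the nodes of $T$ bottom-up. For a node $v$
with label $g$ and children $v_1,\dots,v_d$, it executes
$\ins{find}(u(v_i),m_i)$ for each $i$, and then
\[
\ins{hang}(g^b\land\dia^+m_1\land\dots\land\dia^+m_d,\ u(v)).
\]
By induction, $u(v)$ is attached to $x$ iff the subtree of $v$ has an
occurrence in bank $b$ that sends $v$ to $x$. The sequence ends with
$\ins{find}(u(v_0),m_1);\ins{deny}(m_1)$, where $v_0$ is the root of $T$.
This proves (a).

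$\ins{Write}(T,b)$ treats the nodes top-down. Let $v$ have label $g$. If
$v$ is the root, it executes $\ins{add}(\ins{root},\{g^b,\ins{new}\})$.
If $v$ has parent $w$, it executes
\[
\ins{find}(u(w),m_1);\ \ins{add}(B_b\land\dia^+m_1,\{g^b,\ins{new}\}).
\]
In both cases it continues with
$\ins{hang}(\ins{new},u(v));\ins{clear}(\ins{new})$. Call the added bank
nodes \emph{copies} of $v$. Every copy of $w$ receives a copy of $v$ as a
child, so $T$ occurs at the end. Conversely, every bank node above a copy
of $v$ is a copy of $w$ or lies above one. By induction it is a copy of
an ancestor of $v$. So sending each copy to its original is a weak
homomorphism, which proves (b). \qed
\end{proof}

\paragraph{Coding ordinals}
We need trees from which the order of ordinals can be recovered.

\begin{lemma}\label{l:code}
For $\alpha<\varphi_k(0)$ there are trees $C_k(\alpha)$, of degree at
most $k+2$ and over an alphabet of $3k+2$ letters, such that a weak
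homomorphism from $C_k(\beta)$ to $C_k(\alpha)$ exists only if
$\beta\le\alpha$. The tree $C_k(\alpha)$ is computable in time elementary
in $k+\norm\alpha$.
\end{lemma}
\begin{proof}
Let $\Sub(\alpha)$ be the least set that contains $\alpha$ and, with each
of its members, the summands of its normal form and their arguments. It
has at most $2\norm\alpha+1$ elements, all of norm at most $\norm\alpha$.

We define $C_j(\alpha)$ for all $\alpha<\varphi_k(0)$ by induction on
$j\le k$. The root carries a letter. Some leaves may carry ordinals
instead of letters, and in this proof a homomorphism must send such a
leaf to a leaf carrying an ordinal at least as large. We maintain:
\begin{description}
\item[(C1)] every ordinal $\eta$ at a leaf of $C_j(\alpha)$ satisfies
  $\eta\in\Sub(\alpha)$ and $\varphi_j(\eta)\le\alpha$;
\item[(C2)] if $C_j(\beta)$ has a weak homomorphism to $C_j(\alpha)$,
  then $\beta\le\alpha$.
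\end{description}
By (C1), the tree $C_k(\alpha)$ has no ordinal leaves, so (C2) for $j=k$
is the required property.

For $j=0$, write $\alpha=\omega^{\eta_1}+\dots+\omega^{\eta_r}$ with
$\eta_1\ge\dots\ge\eta_r$. The tree $C_0(\alpha)$ is a path labelled
$a(ba)^r$, in which the $i$-th $b$ has an additional leaf $\eta_i$. Then
(C1) is clear. A homomorphism from $C_0(\beta)$ sends the $i$-th $b$ to
the $i$-th $b$ or a later one. So the $i$-th exponent of $\beta$ is at
most $\eta_i$, which gives (C2).

For the step from $j$ to $j+1$ we define a rank $\rk(\alpha)=(\xi,n)$.
Let $\xi$ be the largest ordinal with $\varphi_{j+1}(\xi)\le\alpha$, and
put $\theta=\varphi_{j+1}(\xi)$. If there is none, put $\xi=-1$ and
$\theta=0$. Let $n$ be least with $\alpha<\varphi_j^n(\theta+1)$, where
the exponent denotes iteration. We have $\xi\in\Sub(\alpha)\cup\{-1\}$
and $n\le\norm\alpha$, by induction on the normal form:
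\begin{itemize}
\item $\rk(0)=(-1,0)$.
\item A sum of several terms has the same $\xi$ as its first summand. If
  that summand has rank $(\xi,n')$, then $n\le\max(1,n')$.
\item If $\alpha=\varphi_i(\eta)$ with $i\le j$, then $\alpha$ has the
  same $\xi$ as $\eta$, because values of $\varphi_{j+1}$ are fixed by
  $\varphi_i$. Since $\alpha\le\varphi_j(\eta)$, the number $n$ exceeds
  that of $\eta$ by at most one.
\item If $\alpha=\varphi_i(\eta)$ with $i>j$, then $n=0$, and $\xi$ is
  $\eta$ or $\alpha$.
\end{itemize}
Order ranks lexicographically; then $\rk$ is nondecreasing. If $n=0$,
then $\alpha=\theta$. If $n>0$, every ordinal leaf $\eta$ of
$C_j(\alpha)$ has smaller rank than $\alpha$. Indeed, (C1) gives
$\eta\le\alpha$ and $\eta<\varphi_j^{n-1}(\theta+1)$.

Take three new letters $s,p,q$. The \emph{tag} of $(\xi,n)$ is a path
labelled $(pq)^{n+1}$, followed by a leaf $\xi$ unless $\xi=-1$. We
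define $C_{j+1}(\alpha)$ by recursion on $\rk(\alpha)=(\xi,n)$:
\begin{enumerate}
\item Take a root labelled $s$ and, if $n>0$, give it $C_j(\alpha)$ as a
  subtree. The nodes that now carry letters form the \emph{top layer}.
\item Replace every ordinal leaf $\eta$ of this subtree by
  $C_{j+1}(\eta)$.
\item Attach the tag of $\rk(\alpha)$ to every node of the top layer.
\end{enumerate}
The nodes labelled $s$ are the roots of trees $C_{j+1}(\gamma)$ with
$\gamma\in\Sub(\alpha)$ and $\gamma\le\alpha$. All of them but the whole
tree have $\rk(\gamma)<\rk(\alpha)$. Ordinal leaves remain only at the
ends of tags, so (C1) holds.

We prove (C2) by induction on $\beta$. Let $h$ map $C_{j+1}(\beta)$ to
$C_{j+1}(\alpha)$. The root goes to a node labelled $s$, so after
decreasing $\alpha$ we may assume that it goes to the root. A tag can be
mapped only into a single tag, whose two components are at least as
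large. Hence $\rk(\beta)\le\rk(\alpha)$. If the inequality is strict,
then $\beta<\alpha$. If the ranks are equal and $n=0$, then
$\beta=\alpha$.

Suppose that the ranks are equal and $n>0$. Each letter node of
$C_j(\beta)$ carries a tag of rank $\rk(\alpha)$, while the lower layers
of $C_{j+1}(\alpha)$ contain only tags of smaller rank. So $h$ sends
these nodes to letter nodes of $C_j(\alpha)$. Now consider a leaf $\eta$
of $C_j(\beta)$. The root of the tree that replaces it goes to a node
labelled $s$ below the image of its parent. So this tree is mapped into
the tree $C_{j+1}(\eta')$ that replaces some leaf $\eta'$ of
$C_j(\alpha)$, and this leaf lies below the image of the parent. As
$\eta<\beta$, induction gives $\eta\le\eta'$. Sending $\eta$ to $\eta'$
yields a weak homomorphism from $C_j(\beta)$ to $C_j(\alpha)$, and
therefore $\beta\le\alpha$.

Each step adds three letters and raises the degree by at most one. Put
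$N=\norm\alpha$, and let $\sigma_j$ be the largest size of $C_j(\gamma)$
for $\gamma\in\Sub(\alpha)$. Then $\sigma_0\le3N+1$. Layers are nested at
most $2N+1$ deep, so
\[
\sigma_{j+1}\le\big((\sigma_j+1)(2N+4)\big)^{2N+2}.
\]
Thus $\sigma_k$ is elementary in $N+k$, and so is the time of the
construction. \qed
\end{proof}

\paragraph{The reduction}
Let a Turing machine decide a language $L$ in time $V(e(n))$, with $e$
elementary. Given an input $w$, put $k=\max(e(|w|),|w|,2)$. Let $\Gamma$
be the alphabet of Lemma~\ref{l:code} and let $D=k+2$. We use three
controllers.

For $b\in\{0,1\}$, the controller $M_b$ enumerates the pairs
$\beta<\alpha<\varphi_k(0)$ in order of $\norm\alpha+\norm\beta$. For
each pair it chooses nondeterministically between
\[
\ins{Absent}(C_k(\alpha),b)\qquad\text{and}\qquad
\ins{Write}(C_k(\beta),1-b).
\]
Minsky machines simulate Turing machines with elementary overhead. So by
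Lemmas~\ref{l:macros} and~\ref{l:code} there is a constant $d$ such that
every computation of $M_b$, unless it blocks, finishes the pair
$(\alpha,\beta)$ within $\exp_d(k+\norm\alpha+\norm\beta)$ steps.

The deterministic controller $M_w$ simulates the Turing machine on $w$.
It runs forever if $w\in L$. Otherwise it halts in fewer than
$\exp_{d'}(V(k))$ steps, where $d'$ does not depend on $w$.

Let $\alpha_0$ be the largest ordinal below $\varphi_k(0)$ of norm at
most $k$. The program $P$ has a counter $z$ and keeps the bit $b$ in its
finite control.
\begin{enumerate}
\item Execute $\ins{Write}(C_k(\alpha_0),0)$. Increment $z$ exactly $k$
  times and apply $\ins{Exp}(z)$ exactly $d+2$ times. Set $b=0$.
\item Either execute $\ins{deny}(B_b)$ and go to 3, or perform a
  \emph{stage} and repeat 2. A stage copies $z$ to $y$, executes
  $\ins{Rounds}(M_b)$, clears the colours of bank $b$, applies
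  $\ins{Exp}(z)$, and flips $b$.
\item Apply $\ins{Exp}(z)$ exactly $d'$ times, copy $z$ to $y$, execute
  $\ins{Rounds}(M_w)$, and enter the final vertex.
\end{enumerate}
The program is computable from $w$ in elementary time.

\begin{lemma}\label{l:main}
Some run of $P$ reaches item 3, and every run that reaches it does so
with $z\ge V(k)$.
\end{lemma}
\begin{proof}
For the second claim, take a $k$-controlled sequence
$\alpha_0>\dots>\alpha_{\ell(k)}$. By the choice of $\alpha_0$, we may
assume that it begins with this ordinal. After $i$ stages we have
$z\ge\exp_{d+2+i}(k)$. We show that, for $i\le\ell(k)$, the tree
$C_k(\alpha_i)$ then occurs in the current bank. This holds for $i=0$ by
item 1.

Suppose it holds for some $i<\ell(k)$. Then $\ins{deny}(B_b)$ blocks, so
another stage follows. Since
\[
k+\norm{\alpha_i}+\norm{\alpha_{i+1}}\le\exp_{i+2}(k),
\]
Lemma~\ref{l:rounds}(a) provides a round in which $M_b$ correctly
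finishes the pair $(\alpha_i,\alpha_{i+1})$. No round, faulty or not,
removes a bank colour. So $C_k(\alpha_i)$ still occurs in bank $b$ at
that moment, and $\ins{Absent}$ would block. Hence the round writes
$C_k(\alpha_{i+1})$, which remains in bank $1-b$ until the end of the
stage. It follows that there are at least $\ell(k)$ stages, and so
$z\ge V(k)$.

For the first claim, run without faults. Let $M_b$ choose $\ins{Absent}$
whenever it does not block, and $\ins{Write}$ otherwise. By
Lemma~\ref{l:rounds}(b), every stage can be completed. At the start of a
stage the other bank is empty. The nodes of the current bank lie in
finitely many subtrees below the root, each created by a prefix of some
$\ins{Write}(C_k(\beta),b)$. If there are none, go to item 3. Otherwise,
let $\mu$ be the largest of these $\beta$.

An occurrence of $C_k(\alpha)$ lies within one of the subtrees. By
Lemmas~\ref{l:macros}(b) and~\ref{l:code}, it implies $\alpha\le\mu$. So
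the stage writes, in full or in part, only codes of ordinals below $\mu$.
Thus $\mu$ decreases from stage to stage, and eventually the current bank
is empty. \qed
\end{proof}

If $w\in L$, then Lemmas~\ref{l:main} and~\ref{l:rounds}(b) give a
terminating run of $P$. If $w\notin L$, every run that enters
$\ins{Rounds}(M_w)$ does so with $y\ge\exp_{d'}(V(k))$. The controller
$M_w$ has no computation of that length, so by Lemma~\ref{l:rounds}(a)
the run cannot terminate. By Lemma~\ref{l:formula}, $w\in L$ iff $\chi_P$
has a $\Cc$-model. Theorem~\ref{t:lower} is proved.

\section{Reflexive Time}\label{s:refl}

When time is a finite reflexive linear order, its diamond is $\F^+$. The
formula $\F p\land\neg\F\F p$ is then unavailable, but the complexity
does not drop.

\begin{theorem}
$\Sat(\Cc)$ is $\cls$-complete for formulas whose only modalities are
$\F^+$ and $\dia^+$.
\end{theorem}
\begin{proof}
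Only hardness needs proof. We use the standard device of alternating
colours of instants, as in~\cite{GKWZ05,GKWZ06}. Take a new variable
$\tau$ and put
\[
\F'\psi=\big(\tau\land\F^+(\neg\tau\land\F^+\psi)\big)\lor
        \big(\neg\tau\land\F^+(\tau\land\F^+\psi)\big).
\]
Modify $\chi_P$ as follows. Add the conjunct
$\G^+(\Box^+\tau\lor\Box^+\neg\tau)$. Replace $\F c\to c$ by
$\F^+c\to c$. In $\mathit{step}_q$, replace $\F$ by $\F'$. Redefine
$\mathit{at}_q$ as $\dia^+(\F^+p_q\land\neg\F'p_q)$.

Given a terminating run, take the model from Lemma~\ref{l:formula} and
make $\tau$ true exactly at even instants. Then $\F'$ agrees with $\F$,
and the new formula holds.

Conversely, let the new formula hold at $(0,r)$. At each instant, $\tau$
has the same value at $r$ and at all its successors. Split time into
maximal blocks on which this value is constant. At $r$ and its
successors, $\F'\psi$ says that $\psi$ holds in a later block. So
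$\F'p_q\land\neg\F'\F'p_q$ implies $\F^+p_q\land\neg\F'p_q$ at the first
instant of the next block. Likewise, $\F'c$ implies $c$ at that instant.
The proof of Lemma~\ref{l:formula} now applies, with $t$ ranging over the
first instants of blocks. \qed
\end{proof}

\section{Dynamic Topological Logic}\label{s:dtl}

An Aleksandrov space is given by a preorder $(Y,\le)$, and its continuous
maps are the monotone ones. A \emph{dynamic model with finitely many
iterations} consists of such a space, a continuous map $f:Y\to Y$, a
valuation of variables by subsets of $Y$, and a horizon $m$. Formulas are
evaluated at pairs $(t,x)$ with $t\le m$. The modality $\dia$ is
topological closure: $\dia\psi$ holds at $(t,x)$ if $\psi$ holds at some
$(t,y)$ with $x\le y$. The modalities $\X$ and $\F$ follow the orbit
$(t+1,f(x)),\dots,(m,f^{m-t}(x))$. Decidability of dynamic topological
logic with finitely many iterations is due to~\cite{GKWZ06}.

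\begin{theorem}
Satisfiability at instant $0$ in dynamic models with finitely many
iterations is $\cls$-complete.
\end{theorem}
\begin{proof}
We show that this problem coincides with $\Sat(\Cc)$ for the class of
preorders. Given a dynamic model, let $Q_t$ consist of the sequences
\[
\big(\tp(t,x),\ \tp(t+1,f(x)),\ \dots,\ \tp(m,f^{m-t}(x))\big)
\qquad (x\in Y),
\]
with $R$ and $Z_t$ defined as in Proposition~\ref{p:quasi}. Since $f$ is
monotone, $x\le y$ implies that their sequences are related. So we obtain
a quasimodel.

Conversely, given an expanding model over a preorder, let $Y$ be the
disjoint union of its slices, with their valuations. Let $f$ be the
inclusion of each slice in the next one, and the identity on the last. By
induction, a formula holds at instant $t$ at the copy of $x$ in slice $t$
iff it holds at $(t,x)$ in the expanding model. \qed
\end{proof}

\section{Final Remarks}

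We have located expanding products over finite linear time at level
$\varphi_\omega(0)$ of the fast-growing hierarchy. The two bounds meet
because tree programs can exploit any efficient coding of ordinals by
trees that reflects the order. They need only a test of absence, a
routine for writing, and one faultless repetition.

Some questions remain.
\begin{itemize}
\item The logics of~\cite{GKWZ06} include those where time is a finite
  tree. Lemma~\ref{l:formula} needs linearity to keep all colours alive
  along one future, so our lower bound does not cover them.
\item The number of Veblen functions that a formula can simulate grows
  with its size. It would be interesting to find natural fragments that
  are complete for the individual levels $\varphi_k(0)$.
\item The enumeration of Section~\ref{sec:dummy} uses little about trees.
  It may give tight lower bounds for other problems whose decidability
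  rests on a well-quasi-order.
\end{itemize}
\makeatletter
\@ifundefined{r@s:lower}{}{\immediate\write\@auxout{\string\global\string\expandafter\string\let\string\csname\space r@sec:dummy\string\expandafter\string\endcsname\string\csname\space r@s:lower\string\endcsname}}
\makeatother

\begin{thebibliography}{99}

\bibitem{BCW94} W.~Buchholz, A.~Cichon, A.~Weiermann. A uniform approach
to fundamental sequences and hierarchies. \emph{Math.\ Logic Quarterly}
40, 1994.

\bibitem{BW87} W.~Buchholz, S.~Wainer. Provably computable functions and
the fast growing hierarchy. In \emph{Logic and Combinatorics},
Contemp.\ Math.\ 65, 1987.

\bibitem{CS08} P.~Chambart, Ph.~Schnoebelen. The ordinal recursive
complexity of lossy channel systems. In \emph{LICS}, 2008.

\bibitem{CFJS26} S.~Chopoghloo, D.~Fern\'andez-Duque, J.~J.~Joosten,
S.~Santiago-Fern\'andez. Completeness and incompleteness for expanding
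G\"odel-L\"ob logics. arXiv:2606.20229, 2026.

\bibitem{DT16} N.~Decker, D.~Thoma. On freeze LTL with ordered
attributes. In \emph{FoSSaCS}, 2016.

\bibitem{DL09} S.~Demri, R.~Lazi\'c. LTL with the freeze quantifier and
register automata. \emph{ACM Trans.\ Comput.\ Logic} 10(3), 2009.

\bibitem{FD09} D.~Fern\'andez-Duque. Non-deterministic semantics for
dynamic topological logic. \emph{Ann.\ Pure Appl.\ Logic} 157, 2009.

\bibitem{FW23} H.~Friedman, A.~Weiermann. Some independence results
related to finite trees. \emph{Phil.\ Trans.\ R.\ Soc.\ A} 381, 2023.

\bibitem{GKWZ05} D.~Gabelaia, A.~Kurucz, F.~Wolter, M.~Zakharyaschev.
Products of `transitive' modal logics. \emph{J.\ Symbolic Logic} 70(3),
2005.

\bibitem{GKWZ06} D.~Gabelaia, A.~Kurucz, F.~Wolter, M.~Zakharyaschev.
Non-primitive recursive decidability of products of modal logics with
expanding domains. \emph{Ann.\ Pure Appl.\ Logic} 142, 2006.

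\bibitem{GKMS26} M.~Girlando, R.~Kuznets, S.~Marin, L.~Stra{\ss}burger. A
decision procedure for intuitionistic modal logic IS4 (and IK4).
arXiv:2609.24922, 2026.

\bibitem{HSS14} C.~Haase, S.~Schmitz, Ph.~Schnoebelen. The power of
priority channel systems. \emph{Log.\ Methods Comput.\ Sci.} 10(4), 2014.

\bibitem{HK15} C.~Hampson, A.~Kurucz. Undecidable propositional bimodal
logics and one-variable first-order linear temporal logics with counting.
arXiv:1407.1386, 2014.

\bibitem{dJP77} D.~de Jongh, R.~Parikh. Well-partial orderings and
hierarchies. \emph{Indag.\ Math.} 39, 1977.

\bibitem{KKWZ06} B.~Konev, R.~Kontchakov, F.~Wolter, M.~Zakharyaschev.
Dynamic topological logics over spaces with continuous functions. In
\emph{Advances in Modal Logic} 6, 2006.

\bibitem{KZ03} A.~Kurucz, M.~Zakharyaschev. A note on relativised
products of modal logics. In \emph{Advances in Modal Logic} 4, 2003.

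\bibitem{LW08} S.~Lasota, I.~Walukiewicz. Alternating timed automata.
\emph{ACM Trans.\ Comput.\ Logic} 9(2), 2008. arXiv:cs/0512031.

\bibitem{May03} R.~Mayr. Undecidable problems in unreliable computations.
\emph{Theor.\ Comput.\ Sci.} 297, 2003.

\bibitem{OW04} J.~Ouaknine, J.~Worrell. On the language inclusion problem
for timed automata: closing a decidability gap. In \emph{LICS}, 2004.

\bibitem{OW06} J.~Ouaknine, J.~Worrell. On metric temporal logic and
faulty Turing machines. In \emph{FoSSaCS}, 2006.

\bibitem{Pia26} M.~Piazza. A Kruskal decision procedure for
intuitionistic modal logic IK4. arXiv:2608.10283, 2026.

\bibitem{RW93} M.~Rathjen, A.~Weiermann. Proof-theoretic investigations
on Kruskal's theorem. \emph{Ann.\ Pure Appl.\ Logic} 60, 1993.

\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond Elementary.
\emph{ACM Trans.\ Comput.\ Theory} 8(1), 2016.

\bibitem{SS11} S.~Schmitz, Ph.~Schnoebelen. Multiply-recursive upper
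bounds with Higman's lemma. In \emph{ICALP}, 2011.

\bibitem{Sch77} K.~Sch\"utte. \emph{Proof Theory}. Springer, 1977.

\end{thebibliography}
\end{document}
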